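# A short proof of the sublinear projective Schwartz–Zippel bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dehennin proved that a union of $d$ linear varieties of dimension $m$ in $\mathbb P^n$ has $O_n(d^{n/(n+1)}B^{m+1})$ rational points of height at most $B$. We give a one-page proof that uses only Cramer's rule, triangular bases and coset counting. With one reduction modulo a prime, the same argument proves the bound for all varieties of degree $d$ and pure dimension $m$, as Dehennin conjectured.

## 1. Introduction

For $X\subset\mathbb P^n_{\mathbb Q}$ and $B\ge1$, let $X(B)$ be the set of rational points of $X$ having integer homogeneous coordinates of absolute value at most $B$. Throughout, $n\ge 1$, and implied constants depend only on $n$ unless stated otherwise.

If $X$ has degree $d$ and pure dimension $m$, the classical Schwartz–Zippel bound gives $\#X(B)\ll dB^{m+1}$; see the proof of [BHB, Theorem 1]. Dehennin [D, Theorem 1] improved the dependence on $d$ for unions of linear varieties. His theorem is the following, with an unspecified constant $c(n)$ in place of our explicit one.

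**Theorem 1.** *Let $X\subset\mathbb P^n_{\mathbb Q}$ be a union of $d$ linear varieties of dimension $m$. For all $B\ge1$,*
$$\#X(B)\le 2(3m+12)^{m+1}\,d^{\frac n{n+1}}B^{m+1}.$$

The exponent of $d$ is optimal [D, Remark 3.2].

### Previous work

The only earlier proof I know is Dehennin's. It uses Schmidt's asymptotic formula, with its power-saving error term, for the number of primitive lattices of bounded determinant [S2]. It also uses lattice point estimates from the geometry of numbers [HB, Lemma 1] and a subdivision of the determinants into short intervals.

One could shorten that proof by quoting only Schmidt's upper bound $O(H^{n+1})$ for the number of subspaces of height at most $H$ [S1]. This would leave the main work inside the citation, since that bound can be recovered from Theorem 1 by letting $B\to\infty$.

Dehennin conjectured the same estimate for arbitrary varieties [D, Conjecture 2]. Beyond the linear case, he proved it for $n=2$, and for $n=3$ up to a power of $\log B$. He obtained weaker exponents in several other cases.

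### What is new

Section 2 proves Theorem 1 from scratch. It quotes no counting theorem and uses no reduced bases, successive minima or Minkowski theorems. Writing a subspace as a graph over its largest minor reduces the whole proof to two short counts. The resulting constant does not depend on $n$.

Section 3 uses the same two counts to prove the conjecture.

**Theorem 2.** *Let $X\subset\mathbb P^n_{\mathbb Q}$ be a projective variety, possibly reducible, of degree $d$ and pure dimension $m$. For all $B\ge1$,*
$$\#X(B)\ll d^{\frac n{n+1}}B^{m+1}.$$

Theorem 2 removes the case analysis behind the subquadratic dimension growth theorem of [D], and gives the following.

**Corollary 3.** *There is $\kappa=\kappa(n)$ such that every irreducible projective variety $X\subset\mathbb P^n_{\mathbb Q}$ of dimension $m$ and degree $d\ge4$ satisfies*
$$\#X(B)\ll d^{\,2-\frac2{n+1}}B^m(\log B)^\kappa\qquad(B>2).$$
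*For $m=1$, the exponent of $d$ can be replaced by $4/3$.*

This implies Theorems 3 and 6 of [D] and makes Theorem 7 there unconditional. Like those results, it relies on the hypersurface estimates of Binyamini, Cluckers and Kato [BCK]. We deduce it in Section 4.

Section 5 extends Theorems 1 and 2 to global fields. No result of [D] is used in any proof.

## 2. Proof of Theorem 1

Put $N=n+1$ and let $|\cdot|$ be the maximum norm. Call $x\in\mathbb Z^N$ *small* if $|x|\le B$.

Let $L\subset\mathbb Q^N$ be a subspace of dimension $r\ge1$. Write a basis of $L$ as the rows of a matrix, and choose $r$ columns whose determinant has the largest absolute value. By Cramer's rule, every other column is a combination of these with coefficients in $[-1,1]$.

Let $\pi:\mathbb Q^N\to\mathbb Q^r$ be the projection onto the chosen coordinates. Then $\pi$ is bijective on $L$, and $L$ is defined by one equation
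$$x_j=u_j\cdot\pi(x),\qquad u_j\in\mathbb Q^r,\quad |u_j|\le1, \tag{1}$$
for each of the other $N-r$ coordinates. Fix such a choice for every $L$, and put
$$\Gamma=\pi(L\cap\mathbb Z^N),\qquad h(L)=[\mathbb Z^r:\Gamma].$$

**Lemma A.** *At most $(2\cdot3^rH)^N$ subspaces $L$ of dimension $r$ have $h(L)\le H$.*

*Proof.* We count the choices of $\pi$, $\Gamma$ and the $u_j$. There are at most $2^N$ choices of $\pi$.

By integer row reduction, $\Gamma$ is generated by the rows of a lower triangular matrix with positive diagonal $a_1,\dots,a_r$, in which the $r-i$ entries below $a_i$ lie in $[0,a_i)$. Here $a_1\cdots a_r=h(L)\le H$. Sum first over $a_1$, using $\sum_{a\le T}a^{r-1}\le T^r$. The number of choices of $\Gamma$ is then at most
$$\sum_{a_1\cdots a_r\le H}a_1^{r-1}a_2^{r-2}\cdots a_r^{0}\ \le\ H^r\sum_{a_2,\dots,a_r\ge1}a_2^{-2}\cdots a_r^{-r}\ =\ H^r\prod_{k=2}^r\zeta(k)\ \le\ 3H^r. \tag{2}$$
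The last step uses $\sum_{k\ge2}(\zeta(k)-1)=1$.

By (1), each $u_j$ lies in the dual lattice $\Gamma^*=\{u:u\cdot\Gamma\subset\mathbb Z\}$. This lattice is a union of $h(L)$ cosets of $\mathbb Z^r$, and each coset has at most $3^r$ points in $[-1,1]^r$. So, given $\Gamma$, there are at most $3^rH$ choices for each $u_j$.

The total is at most $2^N\cdot3H^r\cdot(3^rH)^{N-r}\le(2\cdot3^rH)^N$. ∎

**Lemma B.** *Let $\Lambda$ be a subgroup of index $e$ in $L\cap\mathbb Z^N$ whose small vectors span $L$. Then $\Lambda$ has at most $\dfrac{((r+3)B)^r}{e\,h(L)}$ small vectors.*

*Proof.* The group $\pi(\Lambda)$ has $e\,h(L)$ cosets in $\mathbb Z^r$ and contains independent vectors $v_1,\dots,v_r$ of norm at most $B$. Subtracting integer multiples of the $v_i$, choose in each coset one representative $w=\sum t_iv_i$ with $|t_i|\le\frac12$.

Let $w$ run over these representatives and $x$ over the small vectors of $\Lambda$. The sums $w+\pi(x)$ are distinct integer vectors of norm at most $(\frac r2+1)B$. There are at most $((r+2)B+1)^r\le((r+3)B)^r$ such vectors. ∎

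*Proof of Theorem 1.* Put $r=m+1$. For each of the $d$ linear varieties, take the span of the small vectors on its cone. Enlarge this span to dimension $r$ by adjoining standard basis vectors, which are small.

After discarding repetitions, we have distinct subspaces $L_1,\dots,L_s$ with $s\le d$. Each is spanned by small vectors, and together they contain every small vector on the cone over $X$.

Order them so that $h(L_1)\le\dots\le h(L_s)$. Lemma A with $H=h(L_i)$ gives
$$h(L_i)\ge \frac{i^{1/N}}{2\cdot3^r}.$$
Each point of $X(B)$ has at least two small representatives, so Lemma B with $e=1$ gives
$$\#X(B)\le\frac12\sum_{i\le s}\frac{((r+3)B)^r}{h(L_i)}\le\bigl(3(r+3)B\bigr)^r\sum_{i\le d}i^{-1/N}\le2\bigl(3(r+3)B\bigr)^r d^{\,1-1/N}.\qquad∎$$

This completes the proof of Dehennin's theorem. The remaining sections contain extensions.

## 3. Arbitrary varieties

The following statement concerns an arbitrary set of points.

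**Proposition 4.** *Let $p\ge B^{N/n}$ be a prime. If $S\subset\mathbb P^n(B)$ has at most $M$ distinct reductions in $\mathbb P^n(\mathbb F_p)$, then $\#S\ll M^{n/N}B$.*

*Proof.* View each reduction $\xi$ as a line in $\mathbb F_p^N$. Let $S_\xi$ be the set of points of $S$ reducing to $\xi$, and let $L_\xi\subset\mathbb Q^N$ be their span. It suffices to fix $r\in\{1,\dots,N\}$ and treat those $\xi$ with $\dim L_\xi=r$.

The kernel of reduction on $L_\xi\cap\mathbb Z^N$ is $p(L_\xi\cap\mathbb Z^N)$. Its image is therefore an $r$-dimensional subspace of $\mathbb F_p^N$, which contains $\xi$. This has two consequences.

First, the vectors of $L_\xi\cap\mathbb Z^N$ that reduce into $\xi$ form a subgroup of index $p^{r-1}$. This subgroup contains the small representatives of the points of $S_\xi$, and these span $L_\xi$. By Lemma B,
$$\#S_\xi\ll\frac{B^r}{p^{r-1}h(L_\xi)}.$$

Second, a given subspace equals $L_\xi$ for at most $(p^r-1)/(p-1)\le2p^{r-1}$ lines $\xi$. List the lines as $\xi_1,\xi_2,\dots$ with $h(L_{\xi_i})$ nondecreasing. By Lemma A,
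$$i\ll p^{r-1}h(L_{\xi_i})^N.$$

Combining the two estimates gives
$$\#S_{\xi_i}\ll B\left(\frac B{p^{n/N}}\right)^{r-1}i^{-1/N}\le B\,i^{-1/N}.$$
Now sum over $i\le M$. ∎

*Proof of Theorem 2.* By Bertrand's postulate, choose a prime $p$ with $B^{N/n}\le p\le2B^{N/n}$.

The points of $X(\mathbb Q)$ reduce into the fibre at $p$ of the closure of $X$ in $\mathbb P^n_{\mathbb Z}$. This closure is flat over $\mathbb Z$, so the fibre has the same Hilbert polynomial as $X$ [Ha, III.9.7 and III.9.9]. The fibre is pure-dimensional by Krull's principal ideal theorem. Its underlying variety thus has pure dimension $m$ and degree at most $d$.

An affine variety of pure dimension $k$ and degree at most $d$ has at most $dp^k$ points over $\mathbb F_p$. This is the classical bound: on each geometric component choose a nonconstant coordinate, fix its value in $p$ ways, and induct on $k$ using Bézout's theorem.

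Applying this to the cone over the fibre shows that $X(B)$ has at most $dp^{m+1}/(p-1)\le2dp^m$ reductions. Proposition 4 gives
$$\#X(B)\ll(dp^m)^{n/N}B\ll d^{n/N}B^{m+1}.\qquad∎$$

## 4. Dimension growth

We use two published results. In both, $f\in\mathbb Q[y_0,\dots,y_{m+1}]$ is an irreducible form of degree $d$, with $m\ge1$, and all constants depend only on $m$.

**(I)** [BCK, Theorem 4]. If $d\ge4$ and $H>2$, the projective hypersurface $f=0$ has $\ll d^2H^m(\log H)^{O(1)}$ rational points of height at most $H$.

**(II)** [BCK, Proposition 9, applied to the affine cone]. There is a constant $A$ with the following property. If $H$ is sufficiently large and $(\log H)^A<d<H$, there are $\ll(\log H)^{O(1)}$ nonzero polynomials over $\mathbb Q$ of degree less than $d$ such that every integer zero of $f$ of norm at most $H$ is a zero of one of them.

As in [D, §2], we project to a hypersurface and pull back the auxiliary polynomials. Projections of controlled height are standard; see [CCDN].

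*Proof of Corollary 3.* The case $m=0$ is trivial, so assume $1\le m<n$. By increasing the implied constant, we may assume that $B$ is large. We may also assume $d\le B^N$, since $\#\mathbb P^n(B)\ll B^N$.

*Projection.* A union of $t$ hyperplanes cannot contain $\{0,\dots,t\}^N$. We can therefore choose integer linear forms $\ell_0,\dots,\ell_m$ successively, with coefficients in $[0,d]$, so that $\ell_i$ vanishes identically on none of the at most $d$ geometric components of $X\cap\{\ell_0=\dots=\ell_{i-1}=0\}$.

These forms have no common zero on $X$. They define a finite map $X\to\mathbb P^m$ of degree $d$, whose fibres have at most $d$ points. Take a geometric fibre with exactly $d$ points and with $\ell_0\ne0$. Avoiding $\binom d2$ hyperplanes, choose $\ell_{m+1}$ with integer coefficients in $[0,d^2]$ so that $\ell_{m+1}/\ell_0$ separates these points.

The map $\ell=(\ell_0,\dots,\ell_{m+1})$ sends $X$ onto an irreducible hypersurface $Y=\{f=0\}$ of degree at most $d$. Some line through $(0:\dots:0:1)\notin Y$ meets $Y$ in $d$ points, so the degree is exactly $d$. Moreover, $\ell$ maps $X(B)$ into $Y(B_1)$, where $B_1=Nd^2B$.

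Put $H=dBB_1$, so that $d<H$ and $\log H\ll\log B$.

*Small degree.* If $d\le(\log H)^A$, then (I) gives
$$\#X(B)\le d\,\#Y(B_1)\ll B^m(\log B)^{O(1)},$$
which proves both assertions.

*Large degree.* Otherwise, let $G$ be the product of the polynomials in (II), and let $G_0$ be its homogeneous part of top degree. We have $\deg G\ll d(\log B)^{O(1)}$, so $\deg G<dB$ because $B$ is large.

If a small vector $x$ represents a point of $X$, then $G(t\ell(x))=0$ for all integers $0\le t\le dB$. This polynomial in $t$ therefore vanishes identically, and so $G_0(\ell(x))=0$. On the other hand, $G_0$ is a product of nonzero forms of degree less than $d$, so $f\nmid G_0$.

Hence $X(B)$ lies in $X\cap\{G_0\circ\ell=0\}$, which has pure dimension $m-1$ and degree $\ll d^2(\log B)^{O(1)}$. Theorem 2 gives the first assertion.

*Curves.* We follow the interpolation argument of [CG, Proposition 5] and [D]. For $m=1$, the preceding paragraph gives $\#X(B)\ll d^2(\log B)^{O(1)}$.

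Since $X$ is not a line, three of the coordinates are linearly independent on $X$. By the pigeonhole principle, at each point of $X(B)$ these three coordinates satisfy a nontrivial integer linear relation with coefficients $O(B^{1/2})$. There are $O(B^{3/2})$ such relations, and each holds at no more than $d$ points of $X$. Thus $\#X(B)\ll dB^{3/2}$. The second assertion follows from
$$\min(d^2,dB^{3/2})\le(d^2)^{1/3}(dB^{3/2})^{2/3}=d^{4/3}B.\qquad∎$$

## 5. Global fields

Let $K$ be a global field, with relative height $H_K(x)=\prod_v\max_i\|x_i\|_v$, where the $\|\cdot\|_v$ are the normalised absolute values. In this section, constants may also depend on $K$.

**Theorem 5.** *A projective variety $X\subset\mathbb P^n_K$ of degree $d$ and pure dimension $m$ has $O(d^{n/(n+1)}B^{m+1})$ points $x\in X(K)$ with $H_K(x)\le B$, for all $B\ge1$.*

For unions of linear varieties, this is [D, Theorem 4.4].

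*Proof.* If $K$ is a number field, let $R$ be its ring of integers, put $\delta=[K:\mathbb Q]$, and let $|x|=\max_{i,\sigma}|\sigma x_i|$, where $\sigma$ runs over the embeddings into $\mathbb C$. If $K$ is a function field, fix one place $\infty$, let $R$ be the ring of functions regular elsewhere, put $\delta=1$, and let $|x|=\max_i\|x_i\|_\infty$.

We use these standard facts about the Dedekind domain $R$.

- **(a)** For a suitable constant $C\ge1$, every point of height at most $B$ has a representative $x\in R^N$ with $|x|\le CB^{1/\delta}$. This follows from finiteness of the class group and the unit theorem.
- **(b)** For $T\ge1$, there are $O(T^\delta)$ elements $a\in R$ with $|a|\le T$. Every element of $K$ is within $O(1)$ of an element of $R$.
- **(c)** For $T\ge1$, there are $O(T)$ nonzero ideals of norm at most $T$, and there is a prime ideal with norm between $T$ and $O(T)$.

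Call $x\in R^N$ *small* if $|x|\le CB^{1/\delta}$. We check each step of Sections 2 and 3.

*Coordinates.* There is a finite set of nonsingular $N\times N$ matrices $g$ over $R$ such that, for every $L$, some $gL$ is a graph of the form (1) over the first $r$ coordinates, with $|u_j|\ll1$. For function fields, permutation matrices suffice, by choosing the largest minor.

For number fields, consider any $\delta$ subspaces of $\mathbb C^N$ of dimension $r$. A sufficiently general integer matrix makes them all graphs over the first $r$ coordinates. The coefficients of these graphs stay bounded on a neighbourhood of the given tuple. Finitely many such neighbourhoods cover the compact space $\mathrm{Gr}(r,\mathbb C^N)^\delta$. Applying this to the conjugates of $L$ proves the claim.

Let $\pi(x)$ consist of the first $r$ coordinates of $gx$, and put $\Gamma=\pi(L\cap R^N)$ and $h(L)=[R^r:\Gamma]$.

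*Lemma A.* The $u_j$ lie in $\Gamma^*=\{u:u\cdot\Gamma\subset R\}$. Localising at each prime shows that $[\Gamma^*:R^r]=h(L)$. By (b), there are $O(H)$ choices for each $u_j$ once $\Gamma$ is given.

To count the $\Gamma$, put $\Gamma_i=\Gamma\cap(R^i\times0)$. Let $\mathfrak a_i$ be the ideal of $i$-th coordinates of $\Gamma_i$, and let $a_i$ be its norm. Then $[R^i:\Gamma_i]=a_1\cdots a_i$. Given $\Gamma_{i-1}$ and $\mathfrak a_i$, the module $\Gamma_i$ is determined by an $R$-linear map $\mathfrak a_i\to R^{i-1}/\Gamma_{i-1}$. There are $a_1\cdots a_{i-1}$ such maps, because $\mathfrak a_i$ is locally free of rank one.

We obtain the sum (2), now taken over ideals, and it is $O(H^r)$ by (c). Hence there are $O(H^N)$ subspaces with $h(L)\le H$.

*Lemma B.* For an $R$-submodule $\Lambda$, use (b) to choose the representatives with $|t_i|\ll1$. The sums $w+\pi(x)$ then have norm $O(B^{1/\delta})$, and there are $O(B^r)$ such vectors in $R^r$.

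*Reduction.* Replace $p$ by a prime ideal $\mathfrak p$ with norm between $B^{N/n}$ and $O(B^{N/n})$. The module $L\cap R^N$ is a direct summand of $R^N$. Its reduction therefore has dimension $r$, and it contains the reduction of every point of $\mathbb P(L)$. Every representative in $R^N$ of a point of $S_\xi$ reduces into the line $\xi$, possibly to zero.

The proofs of Proposition 4 and Theorem 2 now apply with $R/\mathfrak p$ in place of $\mathbb F_p$. ∎

## Sources of the ideas

Choosing a largest minor is a standard device, familiar from the construction of Auerbach bases. The count (2) is the classical enumeration of sublattices by Hermite normal form. Up to its constant, the statement of Lemma A is Schmidt's [S1], and Lemma B is a standard packing estimate. The plan of summing $B^{m+1}/h(L)$ over subspaces of small height is Dehennin's. Reduction modulo a prime of size $B^{(n+1)/n}$ was used in [BHPT] and [ST] to bound from below the number of subspaces needed to cover a grid.
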